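# The Polyakov–Alvarez formula at finite energy, with changing corner angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an explicit Polyakov–Alvarez formula for the Dirichlet Laplacian when the conformal factor has logarithmic singularities on the boundary and otherwise has only $H^1$ regularity, subject to two mild side conditions. It compares any two conformally equivalent curvilinear polygons, whatever their angles, and it applies to all Weil–Petersson domains. We also prove a converse: among bounded simply connected plane domains, finite energy is characterized by the spectral zeta function.

## 1. Results

Let $\Delta_g\ge0$ be the Dirichlet Laplacian, with eigenvalues $\lambda_k$. Put $\zeta_g(s)=\sum\lambda_k^{-s}$ and $\log\det\Delta_g=-\zeta_g'(0)$. The classical formula [Al] compares the determinants of $g_0$ and $e^{2\sigma}g_0$ when all data are smooth. The best extensions I know of are these.

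* Aldana, Kirsten and Rowlett [AKR] treat curvilinear polygons with angles in $(0,2\pi)$. Krusell [Kr, Theorem 2] allows all positive angles. In both comparison formulas $\sigma$ is smooth up to the corners, so the angles cannot change.
* Kalvin [K1] allows logarithmic singularities of $\sigma$ at interior points. In [K2] he treats boundary corners for constant curvature and geodesic sides, and proves the Aurell–Salomonson formula [AS] for Euclidean polygons.
* Park, Pfeffer and Sheffield [PPS] prove a Brownian loop version for Lipschitz $\sigma$ on closed surfaces. They ask about $H^1$ factors and about boundaries.
* Wang [W1, §7] expresses the Loewner energy of a smooth curve by determinants. She notes that, as far as she knows, defining them requires $C^{1,1}$ boundary, which is much stronger than finite energy. See also [W2].

We allow changing angles, variable curvature, curved sides and finite-energy regularity at the same time.

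Let $(M,g_0)$ be a smooth compact connected surface with smooth nonempty boundary. Write $K_0$ and $k_0$ for its Gauss and geodesic curvatures. Fix distinct $p_1,\dots,p_n\in\partial M$ with $n\ge0$, and numbers $\alpha_j>0$. Put $\beta_j=\alpha_j-1$. Let $z_j=r_je^{i\theta_j}$ be a conformal half-disc coordinate centred at $p_j$, with $g_0=|dz_j|^2$ at $p_j$.

**Definition.** The metric $g=e^{2\sigma}g_0$ is *admissible*, with angles $\pi\alpha_j$, if:

* **(A1)** $\sigma$ is in $H^1$ away from the $p_j$, up to the boundary, and $\sigma-\beta_j\log r_j$ is in $H^1$ near $p_j$;
* **(A2)** the mean of $\sigma-\beta_j\log r_j$ over $\{r_j<\varepsilon\}$ has a finite limit $\sigma_j$ as $\varepsilon\to0$;
* **(A3)** $\Delta_{g_0}\sigma\in L^{1+\delta}$ in the interior of some collar of $\partial M$, for some $\delta>0$.

The operator $\Delta_g$ is defined by the Dirichlet form on $H_0^1(M)\subset L^2(dA_g)$. For metrics smooth in the interior, this is the Friedrichs extension. Put

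$$D(\sigma)=\lim_{\varepsilon\to0}\Big(\int_{M\setminus\bigcup\{r_j<\varepsilon\}}|\nabla\sigma|^2dA_0+\pi\sum_j\beta_j^2\log\varepsilon\Big),$$

$$\Phi(\sigma)=\int_{M^\circ}(\nabla\psi\cdot\nabla\sigma-\psi\Delta_{g_0}\sigma)\,dA_0+\pi\sum_j\beta_j .$$

Here $\psi$ is any smooth cutoff supported in the collar and equal to $1$ near $\partial M$. Thus $\Phi(\sigma)$ is the weak form of $\int_{\partial M\setminus\{p_j\}}\partial_n\sigma\,d\ell_0$. The limit $D(\sigma)$ is shown to exist in §5.

Let $\zeta_R$ be the Riemann zeta function and $\zeta_B(s;\alpha)=\sum_{k,m\ge0}(\alpha k+m+1)^{-s}$ the Barnes zeta function. Set

$$C(\alpha)=\zeta_B'(0;\alpha)-\zeta_R'(-1)-\frac{\alpha-1}{24}-\frac{(\alpha-1)^2}{12\alpha}\log2 .$$

**Theorem 1.** *Let $g$ be admissible. Then $(s-1)(2s-1)\zeta_g(s)$ extends holomorphically to $\operatorname{Re}s>0$. As $s\downarrow0$ we have $\zeta_g(s)=\zeta_g(0)+s\zeta_g'(0)+o(s)$, where*

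$$\zeta_g(0)=\frac{\chi(M)}6+\sum_j\frac{\beta_j^2}{24\alpha_j},$$

$$\zeta_g'(0)-\zeta_{g_0}'(0)=\frac{D(\sigma)}{12\pi}+\frac1{6\pi}\int_M\sigma K_0\,dA_0+\frac1{6\pi}\int_{\partial M}\sigma k_0\,d\ell_0+\frac{\Phi(\sigma)}{4\pi}+\sum_j\Big(\frac{\beta_j^2\sigma_j}{12\alpha_j}+C(\alpha_j)\Big).\tag{1}$$

Here $\zeta_g'(0)$ is a right derivative. It is the usual derivative whenever $\zeta_g$ continues across $0$, as it does in [Kr]. No such continuation is claimed for rough metrics.

By a *$C^{1,\gamma}$ curvilinear polygon* we mean a compact connected surface with boundary, with a metric that is smooth in the interior and has the following form near each boundary point. It equals $e^{2\varphi}|dw|^2$ on a region of the Riemann surface of $\log w$ between two $C^{1,\gamma}$ arcs meeting at $0$ at an angle $\pi\alpha>0$. The function $\varphi$ has bounded derivatives up to order two, and $\alpha=1$ except at finitely many points. This includes the domains of [Kr].

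**Proposition 2.** *For $\gamma>1/2$, every $C^{1,\gamma}$ curvilinear polygon is admissible over any smooth metric in its conformal class.*

Subtracting two instances of (1) therefore compares any two conformally equivalent curvilinear polygons. The number, positions and angles of their corners may differ. A smooth conformal change gives back Krusell's formula.

**Corollary 3.** *Let $f:\mathbb D\to\Omega$ be conformal, with $\log|f'|=\sum\beta_j\log|z-p_j|+v$. Suppose $\nabla v\in L^2$ and $v$ has values $v(p_j)$ in the sense of (A2). Then*

$$\begin{aligned}\zeta_\Omega'(0)-\zeta_{\mathbb D}'(0)={}&\frac1{12\pi}\int_{\mathbb D}|\nabla v|^2+\frac{2+\sum\beta_j}6\,v(0)-\frac1{12}\sum_{i\ne j}\frac{\beta_i\beta_j}{\alpha_j}\log|p_i-p_j|\\&+\sum_j\Big(\frac{1-\alpha_j^2}{12\alpha_j}v(p_j)+\frac{\beta_j}4+C(\alpha_j)\Big).\end{aligned}$$

Straight polygons are the case of constant $v$ and $\sum\beta_j=-2$. As a numerical check, the formula gives $\zeta'(0)\approx0.6102$ for the unit square, which agrees with the value computed from its spectrum.

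The energy hypothesis is sharp in the following sense.

**Theorem 4.** *Let $\Omega\subset\mathbb C$ be any bounded simply connected domain and let $f:\mathbb D\to\Omega$ be conformal. The following are equivalent.*

*(a) $\int_{\mathbb D}|f''/f'|^2<\infty$.*

*(b) $(s-1)(2s-1)\zeta_\Omega(s)$ extends holomorphically to $\operatorname{Re}s>0$, and $\zeta_\Omega(s)=\frac13+O(s)$ as $s\downarrow0$.*

For Jordan domains, (a) says that the boundary is a Weil–Petersson curve, or equivalently has finite Loewner energy [W1]. So the Dirichlet spectrum determines this property.

The exponent $1/2$ in Proposition 2 is also sharp. For small $\varepsilon>0$, the function $\log f'=\varepsilon\sum_k2^{-k/2}z^{2^k}$ defines a $C^{1,1/2}$ domain for which (a), and hence (b), fails.

**Method.** We write $\Gamma(s)\zeta_g(s)$ as a moment of the duration of Brownian loops. Such representations and comparisons appear in [Mo, PPS]. We split this moment exactly into a linear term and a defect in Jensen's inequality. The defect produces the Dirichlet energy, and its positivity gives Theorem 4. As in [K1], the corner constant is fixed by a model. We use the spherical lune (compare [Do]).

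## 2. Preliminaries

Call a metric $h$ on $M$ *standard* if it is smooth except at finitely many boundary points, near which it is a flat sector. Let $P_t(z,z')$ be its Dirichlet heat kernel and $d(z)$ the distance to the boundary. Such a surface is bi-Lipschitz to a smooth one, so the following classical facts hold (see [Ch, SC] for the heat kernel).

* **(F1)** Balls of radius $r\le\operatorname{diam}M$ have area $\asymp r^2$. Lipschitz functions are dense in $H^1$. Also $P_t(z,z')\le Ct^{-1}e^{-ct-c\operatorname{dist}(z,z')^2/t}$.
* **(F2)** (Trudinger's inequality.) For $u\in H^1$ and a ball $B$, the mean over $B$ of $\exp\big(c|u-u_B|^2/\|\nabla u\|^2_{L^2(\Lambda B)}\big)$ is at most $C$. Here $u_B$ is the mean of $u$ on $B$, and $\Lambda$ is a fixed constant.
* **(F3)** (Locality.) Killing Brownian motion on leaving $B(z,\delta)$ changes $P_t(z,z)$ by at most $Ct^{-1}e^{-c\delta^2/t}$. This also holds in plane domains and infinite sectors.

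By (F2), $e^{N|u|}\in L^1$ for every $N$. Jensen's inequality then gives

$$u_{B(z,r)}=o(\log(1/r))\quad\text{as }r\to0,\text{ uniformly in }z.\tag2$$

For a flat domain or sector $S$ and $\operatorname{Re}s<1$, put

$$q_t^S(z)=\frac1{4\pi t}-P_t^S(z,z),\qquad Q_s^S(z)=\int_0^\infty t^{s-1}q_t^S(z)\,dt .$$

For a half-plane, $q_t=e^{-d^2/t}/4\pi t$. Hence $Q_s=\omega_sd^{2s-2}$, where $\omega_s=\Gamma(1-s)/4\pi$.

### Loops

Let $\mu_t=\int P_t(z,z)\,\mathbb P^t_{z,z}\,dA_h(z)$, where $\mathbb P^t_{z,z}$ is the law of the Dirichlet Brownian bridge of duration $t$. The rooted loop measure [LW] is $\mu=\int_0^\infty\mu_t\,dt/t$.

For a loop $\ell$ of duration $T$, write $\langle X\rangle=T^{-1}\int_0^TX(\ell(\tau))\,d\tau$. For $g=Xh$, put $T_g=T\langle X\rangle$ and $Z_g(t)=\sum e^{-t\lambda_k(g)}$.

**Lemma 5.** *Suppose $X>0$ a.e. and the Green function $G$ lies in $L^2(dA_g\otimes dA_g)$. Then the image of $\mu$ under $T_g$ is $Z_g(t)\,dt/t$. The same holds on subdomains.*

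*Proof.* We use the moment formula for occupation fields (see [LJ]). For an integer $m\ge2$, expand $T_g^m$ as $m!$ times an integral over ordered times. Let $\tau_1,\dots,\tau_m$ be the cyclic gaps between these times. Integrating out the first time against $dt/t$ gives the factor $\tau_m/(\tau_1+\dots+\tau_m)$. By cyclic symmetry this factor may be replaced by $1/m$. Hence

$$\int T_g^m\,d\mu=(m-1)!\int G(z_1,z_2)\cdots G(z_m,z_1)\prod_i dA_g(z_i)=(m-1)!\sum_k\lambda_k^{-m},$$

because $G$ is the kernel of $\Delta_g^{-1}$. These are also the moments of $Z_g(t)\,dt/t$.

After multiplication by $t^2$, both measures are finite and have the same moments, and one of them has an exponential moment. So they coincide. Finally, $0<T_g<\infty$ almost everywhere. ∎

Since $G$ has only a logarithmic singularity, the hypothesis holds if $X\in L^{1+\delta}$. It also holds for $X=|f'|^2$ on $\mathbb D$ when $f$ is bounded and univalent.

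### The splitting

For each loop define

$$J_s(X)=\int_0^\infty\tau^{s-2}\big[\langle(X-\tau)_+\rangle-(\langle X\rangle-\tau)_+\big]d\tau .$$

The bracket is nonnegative by Jensen's inequality, and $J_s(cX)=c^sJ_s(X)$. Let $\Psi_s(x)=\int_1^x(x-\tau)\tau^{s-2}d\tau$, which is nonnegative for real $s$. Taylor's formula gives

$$J_s(X)=\langle\Psi_s(X)\rangle-\Psi_s(\langle X\rangle),\qquad s(1-s)J_s(X)=\langle X\rangle^s-\langle X^s\rangle.\tag3$$

Put

$$\mathcal J(s)=\int T^sJ_s(X)\,d\mu=\int_0^\infty\tau^{s-2}\kappa(\tau)\,d\tau,\qquad \kappa(\tau)=\int\big[\langle(TX-\tau)_+\rangle-(T_g-\tau)_+\big]d\mu\ge0.\tag4$$

Now let $X=e^{2u}$ with $u\in H^1$. For $\operatorname{Re}s>1$, Lemma 5 and (3) give

$$\Gamma(s)\zeta_g(s)=\mathcal L_u(s)+s(1-s)\mathcal J(s),\tag5$$

where

$$\mathcal L_u(s)=\int_Me^{2su}W_s\,dA_h,\qquad W_s(z)=\int_0^\infty t^{s-1}P_t(z,z)\,dt .$$

All terms converge, since for real $s>1$ the function $W_s$ is bounded and $\langle X\rangle^s\le\langle X^s\rangle$.

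## 3. The Jensen term

**Lemma 6.** *Let $h$ be standard, $u\in H^1$ and $X=e^{2u}$. Then $\mathcal J(s)$ converges for $\operatorname{Re}s>0$, and*

$$\lim_{s\downarrow0}s\mathcal J(s)=E:=\frac1{12\pi}\int_M|\nabla u|^2 .$$

*Proof.* By (4), it suffices to consider real $s\in[0,N]$, with $N$ arbitrary. Constants may depend on $u$ and $N$. For a loop of duration $t$ rooted at $z$, put

$$w=u-u_{B(z,\sqrt t)},\qquad A=2N+3,\qquad\eta=\langle|w|^3e^{A|w|}\rangle,\qquad\operatorname{Var}u=\langle w^2\rangle-\langle w\rangle^2 .$$

*Step 1: one loop.* We claim that

$$J_s(e^{2w})=2\operatorname{Var}u+O(\eta).\tag6$$

We have $\Psi_s(e^{2w})=2w^2+O(|w|^3e^{A|w|})$ and $\langle w^2\rangle\le\eta^{2/3}$. If $\eta\ge1$, both $J_s(e^{2w})$ and $\operatorname{Var}u$ are therefore $O(\eta)$.

If $\eta<1$, write $\langle e^{2w}\rangle=e^{2v}$. Then

$$\langle w\rangle\le v\le\tfrac12\langle e^{2w}-1\rangle\le\langle w\rangle+\eta^{2/3},\qquad|\langle w\rangle|\le\eta^{1/3}.$$

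So $\Psi_s(e^{2v})=2\langle w\rangle^2+O(\eta)$, and (6) follows from (3).

*Step 2: the error.* Let $t\le1$. Under $\mu_t$, the root and a uniformly chosen point of the loop have joint density

$$\Pi_t(z,z')=\frac1t\int_0^tP_\tau(z,z')P_{t-\tau}(z,z')\,d\tau\le\frac C{t^2}\Big(1+\log_+\frac{\sqrt t}{r}\Big)e^{-cr^2/t},\qquad r=\operatorname{dist}(z,z').$$

Let $B_k=B(z,k\sqrt t)$ and $E_k(z)=\|\nabla u\|_{L^2(\Lambda B_k)}$. The $L^2$ norm of $\Pi_t(z,\cdot)$ on $B_k\setminus B_{k-1}$ is at most $Ct^{-3/2}e^{-ck^2}$.

By (F2), $|u_{B_k}-u_{B_1}|\le CE_k\log(2k)$. Using (F2) again, the $L^2(B_k)$ norm of $|w|^3e^{A|w|}$ is at most $Ck^C\sqrt t\,E_k^3$. Cauchy–Schwarz now gives

$$\int\eta\,d\mu_t\le\frac Ct\sum_{k\ge1}e^{-ck^2}\int_ME_k^3\,dA_h .$$

By Fubini, $\int E_k^2\,dA_h\le Ck^2t\|\nabla u\|_2^2$. For fixed $k$ we have $\sup_zE_k\to0$ as $t\to0$, and always $E_k\le\|\nabla u\|_2$. Hence $\int\eta\,d\mu_t\to0$.

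*Step 3: the variance.* The same argument applied to $w^2$ gives

$$V_t(u):=\int\operatorname{Var}u\,d\mu_t\le C\|\nabla u\|_2^2,$$

with $C$ independent of $u$ and $t$. Invariance of $\mu_t$ under shifts of the root gives

$$2V_t(u)=\iint\Pi_t(z,z')\,(u(z)-u(z'))^2\,dA_h\,dA_h .$$

Suppose first that $u$ is Lipschitz. The inner integral is then bounded. At an interior point of differentiability, rescale by $\sqrt t$. The heat kernel converges to the Euclidean one, with domination from (F1). So the inner integral tends to

$$\frac{|\nabla u(z)|^2}{4\pi}\int_0^12\tau(1-\tau)\,d\tau=\frac{|\nabla u(z)|^2}{12\pi}.$$

Thus $2V_t(u)\to E$. The $V_t^{1/2}$ are uniformly bounded seminorms on $H^1$, so by density this holds for all $u\in H^1$.

*Step 4: integration in $t$.* Put $j_s(t)=\int J_s(X)\,d\mu_t$, and fix $\delta\in(0,1)$. We have $J_s(X)=e^{2su_{B_1}}J_s(e^{2w})$ and $J_s\ge0$. So (2) and Steps 1–3 give a $t_\delta>0$, independent of $s\in[0,N]$, such that

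$$t^{\delta s}(E-\delta)\le j_s(t)\le t^{-\delta s}(E+\delta)\qquad(t<t_\delta).$$

For $t\ge t_\delta$, (3) gives $j_s(t)\le\int P_t(z,z)\Psi_s(X)\,dA_h\le C_\delta e^{-ct}$.

Hence $\mathcal J(s)=\int_0^\infty t^{s-1}j_s(t)\,dt$ converges for $s>0$. All limit points of $s\mathcal J(s)$ as $s\downarrow0$ lie between $\frac{E-\delta}{1+\delta}$ and $\frac{E+\delta}{1-\delta}$. Let $\delta\to0$. ∎

## 4. The linear term

Let $g$ be admissible. Choose a smooth conformal metric $g_*$ equal to $dx^2+dy^2$ on a collar $\partial M\times\{0\le y<4\}$. We also require that (A3) holds on this collar and that the half-discs of radius $3$ about the $p_j$ are embedded and disjoint. To obtain $g_*$, uniformize an annulus at each boundary component, patch the conformal factors, and multiply by a large constant.

Admissibility does not depend on the smooth reference metric or on the charts, by Schwarz reflection and Poincaré's inequality. Until the last step of §5 we take $g_0=g_*$, with $z_j$ the Euclidean coordinate at $p_j$.

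Fix once and for all a smooth function $\xi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put

$$\rho=\sum_j\beta_j\xi(r_j)\log r_j,\qquad h=e^{2\rho}g_*,\qquad u=\sigma-\rho .$$

Then $h$ is standard, and $\{r_j<1\}$ is a flat sector of angle $\pi\alpha_j$. Since $\rho$ is even in $y$, the double of $h$ is smooth away from the $p_j$. We have $g=e^{2u}h$ with $u\in H^1$. The means of $u$ at $p_j$ tend to $\sigma_j$, and $\Delta_*u\in L^{1+\delta}$ in the collar.

**Lemma 7.** *The function $W_s(z)$ of the metric $h$ continues meromorphically in $s$. The following bounds hold locally uniformly in $s$.*

*(i) For $\operatorname{Re}s>1/2$, the function $W_s-\frac1{4\pi(s-1)}$ is holomorphic and is $O(d^{-b})$ for some $b<1$.*

*(ii) For $-1/4<\operatorname{Re}s<1$,*

$$W_s\,dA_h=\Big(\frac{K_h}{12\pi s}+e_s\Big)dA_h+\Big(\sum_jr_j^{2\alpha_js-2}\,b_{\alpha_j}(s,\theta_j)\mathbf 1_{r_j<1}-\omega_sy^{2s-2}e^{2s\rho}\mathbf 1_{y<1}\Big)dA_* .\tag7$$

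*Here $e_s=O(d^{-1/2})$ and $b_\alpha(s,\theta)=O(\sin^{-1/2}\theta)$ are holomorphic in $s$, and the function $b_\alpha$ depends only on $\alpha$.*

*Proof.* First work outside $\bigcup\{r_j<1/2\}$. On a smooth surface, the heat kernel at points a small distance $r$ apart is $(4\pi t)^{-1}e^{-r^2/4t}(1+O(r^2+t))+O(t)$. On the diagonal it is $\frac1{4\pi t}+\frac K{12\pi}+O(t)$. Reflection in the double and (F3) therefore give

$$P_t(z,z)=\frac{1-e^{-d^2/t}}{4\pi t}+\frac{K_h}{12\pi}+O\big(t+e^{-d^2/t}\big)\qquad(t\le1).$$

This proves (i) in this region. It also gives $W_s=\frac{K_h}{12\pi s}-\omega_sd^{2s-2}+O(d^{-1/2})$ in the strip of (ii). The signed distance to the boundary is smooth and odd in $y$, so $d=ye^\rho(1+O(y^2))$. This proves (ii) in this region, where the $b_{\alpha_j}$ terms can be absorbed in $e_s$.

On $\{r_j<1/2\}$ the metric is flat, so (i) follows from (F3). Let $S$ be the infinite sector of angle $\pi\alpha$, with $\alpha=\alpha_j$. By (F3), $W_s+Q_s^S$ is bounded and holomorphic for $\operatorname{Re}s<1$. By scaling,

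$$Q_s^S\,dA_h=r^{2\alpha s-2}Q_s^S(e^{i\theta})\,dA_* .$$

Also $y^{2s-2}e^{2s\rho}=r^{2\alpha s-2}\sin^{2s-2}\theta$. So (7) holds with

$$b_\alpha(s,\theta)=\omega_s\sin^{2s-2}\theta-Q_s^S(e^{i\theta}).$$

On $r=1$, comparison with a half-plane gives $Q_s^S=\omega_sd^{2s-2}+O(1)$. Near $\theta=0$ we have $d=\alpha^{-1}\sin\alpha\theta=(1+O(\theta^2))\sin\theta$, and the end $\theta=\pi$ is symmetric. This gives the bound on $b_\alpha$. ∎

Put $c(\alpha)=\frac1{2\alpha}\int_0^\pi b_\alpha(0,\theta)\,d\theta$.

**Lemma 8.** *The function $(s-1)(2s-1)\mathcal L_u(s)$ extends holomorphically to $\operatorname{Re}s>0$. As $s\downarrow0$,*

$$\mathcal L_0(s)=\frac1s\Big(\frac1{12\pi}\int K_h\,dA_h+\sum_jc(\alpha_j)\Big)+\mathrm{const}+o(1),$$

$$\mathcal L_u(s)-\mathcal L_0(s)\longrightarrow\frac1{6\pi}\int uK_h\,dA_h+2\sum_jc(\alpha_j)\sigma_j+\frac{\Phi(\sigma)}{4\pi}.$$

*Proof.* Lemma 7(i), (F2) and Hölder's inequality handle $\operatorname{Re}s>1/2$. For $0<\operatorname{Re}s<1$, we integrate $e^{2su}$ against each term of (7).

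*The first term* is holomorphic there. As $s\downarrow0$ it equals

$$\frac1{12\pi s}\int K_h\,dA_h+\frac1{6\pi}\int uK_h\,dA_h+\int e_0\,dA_h+o(1).$$

*The corner terms.* Give the half-annuli $A_k=\{e^{-k-1}<r_j<e^{-k}\}$ the measure $dr\,d\theta/r$. By (A2) and (F2),

$$\varepsilon_k:=\|u-\sigma_j\|_{L^3(A_k)}\to0,\qquad\sup_k\|e^{N|u|}\|_{L^3(A_k)}<\infty\quad\text{for all }N.$$

So the corner terms converge and are holomorphic in the strip. Moreover, for any family $b_s$ bounded in $L^{3/2}(0,\pi)$,

$$\int_0^1\!\!\int_0^\pi r^{2\alpha_js-1}|b_s(\theta)|\,\big|e^{2su}-1-2s\sigma_j\big|\,d\theta\,dr\le C\sum_ke^{-2\alpha_jsk}(s\varepsilon_k+s^2)\longrightarrow0.\tag8$$

For $u=0$, the $j$th corner term is $\frac1{2\alpha_js}\int_0^\pi b_{\alpha_j}(s,\theta)\,d\theta$. It is meromorphic at $0$ with residue $c(\alpha_j)$. By (8), inserting $e^{2su}$ adds $2c(\alpha_j)\sigma_j+o(1)$.

*The boundary term* is $-\omega_s\int_0^1y^{2s-2}F(y)\,dy$, where $F(y)=\int_{\partial M}e^{2s\sigma(x,y)}dx$. By (A3), $\sigma\in W^{2,1+\delta}_{\rm loc}$ for $y>0$. Thus

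$$F''(y)=2s\int_{\partial M}e^{2s\sigma}\big(2s|\nabla\sigma|^2-\Delta_*\sigma\big)dx .$$

Insert Taylor's formula

$$F(y)=F(1)+(y-1)F'(1)+\int_y^1(y'-y)F''(y')\,dy'.\tag9$$

For $\operatorname{Re}s>1/2$, Fubini's theorem gives

$$(2s-1)\int_0^1y^{2s-2}F\,dy=F(1)-\frac{F'(1)}{2s}+\int_{y<1}(ye^\sigma)^{2s}\big(2s|\nabla\sigma|^2-\Delta_*\sigma\big)dA_* .\tag{10}$$

We check absolute convergence. By (A3) and the mean value formula, $u(x,y)$ differs by $O(1)$ from its mean over the disc of radius $y/2$. As in (2), it follows that $u=o(\log(1/y))$ uniformly. Since all $\beta_j>-1$, we get $ye^\sigma\le Cy^\varepsilon$ for some $\varepsilon>0$. Hence the right side of (10) converges absolutely and is holomorphic for all $\operatorname{Re}s>0$. This justifies (10) and gives the continuation.

For $u=0$, the right side of (10) has a finite limit as $s\downarrow0$, because

$$2s\int_{y<1}(ye^\rho)^{2s}|\nabla\rho|^2\to\pi\sum_j\beta_j^2/\alpha_j .$$

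The gradient term has the same limit for general $u$. Indeed, $s\int(ye^\sigma)^{2s}|\nabla u|^2\to0$. Also $s\int(ye^\rho)^{2s}|e^{2su}-1|\,|\nabla\rho|^2\to0$, by (8) with $b_s=\sin^{2s}\theta$. The cross term tends to $0$ by Cauchy–Schwarz.

So $u$ changes the limit of (10) by

$$-\int_{y=1}\partial_yu\,dx-\int_{y<1}\Delta_*u\,dA_* .$$

This equals $\Phi(\sigma)$, since $\partial_n\rho=0$ away from the $p_j$. Finally, $-\omega_s/(2s-1)\to1/4\pi$. ∎

## 5. Proof of Theorem 1

**Step 1: from $h$ to $g$.** Equation (5) and Lemmas 6 and 8 give the continuation and the expansion at $0$. They also give

$$\zeta_g'(0)-\zeta_h'(0)=\frac1{12\pi}\int|\nabla u|^2+\frac1{6\pi}\int uK_h\,dA_h+\frac{\Phi(\sigma)}{4\pi}+2\sum_jc(\alpha_j)\sigma_j .$$

Put $\tilde c(\alpha)=c(\alpha)+(\alpha-1)/12$. By Gauss–Bonnet, $\int K_h\,dA_h=2\pi\chi(M)+\pi\sum\beta_j$. Hence

$$\zeta_g(0)=\chi(M)/6+\sum_j\tilde c(\alpha_j).$$

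By the trace and Poincaré inequalities, the means of $u$ over the semicircles $\{r_j=\varepsilon\}$ also tend to $\sigma_j$. Green's formula then shows that $D(\sigma)$ exists and that

$$D(\sigma)=D(\rho)+\int|\nabla u|^2+2\int u\,\Delta_*\rho\,dA_*-2\pi\sum_j\beta_j\sigma_j .$$

Since $K_h\,dA_h=(K_*+\Delta_*\rho)\,dA_*$ and $K_*\rho=0$, we obtain

$$\zeta_g'(0)-\zeta_h'(0)=\frac{D(\sigma)-D(\rho)}{12\pi}+\frac1{6\pi}\int\sigma K_*\,dA_*+\frac{\Phi(\sigma)}{4\pi}+2\sum_j\tilde c(\alpha_j)\sigma_j .\tag{11}$$

Note that $D(\rho)$ is a universal constant times $\sum\beta_j^2$.

**Step 2: from $g_*$ to $h$.** Let $U_j=\{r_j<3\}$. The function $\Theta_{\alpha_j}=\zeta_{(U_j,h)}-\zeta_{(U_j,g_*)}$ depends only on $\alpha_j$. Apply Lemma 5 with base metric $g_*$, both on $M$ and on each $U_j$. For large $\operatorname{Re}s$ this gives

$$\Gamma(s)\Big(\zeta_h-\zeta_{g_*}-\sum_j\Theta_{\alpha_j}\Big)(s)=\int_{\mathcal B}(T_h^s-T^s)\,d\mu .$$

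Here $\mathcal B$ is the set of loops that, for some $j$, meet $\{r_j\le2\}$ and are not contained in $U_j$. These loops have diameter at least $1$, so $\mu(\mathcal B)<\infty$ by (F1) and (F3). The right side is therefore holomorphic for $\operatorname{Re}s>0$. It tends to $0$ as $s\downarrow0$, by dominated convergence.

The case of one corner shows that each $\Theta_\alpha$ continues to $\operatorname{Re}s>0$ and has a first-order expansion at $0$. In general we then get $\zeta_h'(0)-\zeta_{g_*}'(0)=\sum\Theta_{\alpha_j}'(0)$. Together with (11), this proves (1) for $g_0=g_*$, except that the last sum is replaced by

$$\sum_j\big(2\tilde c(\alpha_j)\sigma_j+\tilde C(\alpha_j)\big)$$

for universal functions $\tilde c$ and $\tilde C$.

**Step 3: the spectrum of the lune.** On $\mathbb R\times(0,\pi)$ let

$$g_\alpha=e^{2\phi_\alpha}(dx^2+d\theta^2),\qquad\phi_\alpha=\log(\alpha\operatorname{sech}\alpha x),$$

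and put $\beta=\alpha-1$. This is the spherical lune with two angles $\pi\alpha$. By separation of variables, its eigenvalues are $\nu(\nu+1)$ with $\nu=m/\alpha+k$, $m\ge1$, $k\ge0$. We have

$$(\nu(\nu+1))^{-s}=\tfrac12\nu^{-2s}+\tfrac12(\nu+1)^{-2s}-\tfrac12\big(\nu^{-s}-(\nu+1)^{-s}\big)^2 .$$

The last square is $s^2\nu^{-2s-2}(1+O(1/\nu))$, and $\sum\nu^{-2s-2}=\alpha/2s+O(1)$. Hence

$$\zeta_{g_\alpha}(s)=\alpha^{2s}\big(\zeta_B(2s;\alpha)-\tfrac12\zeta_R(2s)\big)-\frac{\alpha s}4+O(s^2).$$

The standard value $\zeta_B(0;\alpha)=\frac{\alpha+\alpha^{-1}}{12}-\frac14$ gives $\zeta_{g_\alpha}(0)=\frac16+\frac{\beta^2}{12\alpha}$. Therefore $\tilde c(\alpha)=\beta^2/24\alpha$.

Since $\zeta_B(s;1)=\zeta_R(s-1)$, we also get

$$\zeta_{g_\alpha}'(0)-\zeta_{g_1}'(0)=2\zeta_B'(0;\alpha)-2\zeta_R'(-1)+\Big(\frac13+\frac{\beta^2}{6\alpha}\Big)\log\alpha-\frac\beta4 .\tag{12}$$

**Step 4: general $g_0$, and the constant.** Let $g_0=e^{2\phi}g_*$ and $g=e^{2\sigma}g_0$. Relative to $g_*$, the metric $g$ has corner values $\sigma_j+\alpha_j\phi(p_j)$ and renormalized energy

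$$D(\sigma)-\pi\sum_j\beta_j^2\phi(p_j)+2\int\nabla\sigma\cdot\nabla\phi+\int|\nabla\phi|^2 .$$

Subtract the formula for $(g_0,g_*)$ from the formula for $(g,g_*)$. The terms in $\phi(p_j)$ cancel. The flux is additive and conformally invariant. Green's formula gives

$$\int\nabla\sigma\cdot\nabla\phi+\int\sigma K_*\,dA_*=\int\sigma K_0\,dA_0+\int_{\partial M}\sigma k_0\,d\ell_0 .$$

This proves (1) for every $g_0$, with $\tilde C$ in place of $C$.

Now take $g=g_\alpha$ over the hemisphere $g_1$. Then $\sigma=\phi_\alpha-\phi_1$ and $r_j=2e^{-|x|}$, so $\sigma_j=\log\alpha-\beta\log2$. Also $k_0=0$, $\Phi(\sigma)=0$ and $K_0\,dA_0=-\phi_1''\,dx\,d\theta$. Moreover,

$$\int_{-R}^R(\sigma'^2-2\phi_1''\sigma)\,dx=\int_{-R}^R(\phi_\alpha'^2-\phi_1'^2)\,dx-2\big[\phi_1'\sigma\big]_{-R}^R=2\beta^2R-2\beta+4\log\alpha+o(1).$$

Taking $R=\log(2/\varepsilon)$, the right side of (1) becomes

$$\frac{\beta^2}{6\alpha}\log(2\alpha)-\frac\beta6+\frac13\log\alpha+2\tilde C(\alpha).$$

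Comparison with (12) gives $\tilde C=C$. ∎

## 6. Curvilinear polygons

*Proof of Proposition 2.* Work near a boundary point of angle $\pi\alpha$, and put $\beta=\alpha-1$. Let $\vartheta$ be the tangent angle of the boundary in the coordinate $w$. Under $w\mapsto w^{1/\alpha}$ the tangent angle becomes $\vartheta+(1/\alpha-1)\arg w$, which is Hölder continuous and has no jump. So the image is locally one side of a $C^{1,\delta}$ arc, for some $\delta>0$.

By the Kellogg–Warschawski theorem [Po, Theorems 3.5 and 3.6], it has a conformal half-disc parametrization $\psi(z)$ with $\psi(0)=0$ and $\log\psi'$ continuous up to the diameter. By Schwarz reflection, these coordinates $z$ define the smooth bordered surface $M$. Since $w=\psi^\alpha$,

$$dw/dz=z^\beta e^{H(z)},$$

where $H$ is holomorphic and continuous up to the diameter.

On the diameter, $\operatorname{Im}H=\tilde\vartheta\circ l$. Here $l(x)$ is signed arclength, and $\tilde\vartheta\in C^\gamma\subset H^{1/2}_{\rm loc}$ is the tangent angle with its jump removed. Since $l'(x)\asymp|x|^\beta$, the map $l$ is quasisymmetric. Quasisymmetric maps preserve $H^{1/2}$ [BA]. So the harmonic function $\operatorname{Im}H$ has finite energy near $0$, and hence so does $\operatorname{Re}H$.

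Up to a smooth function,

$$\sigma=\beta\log|z|+\operatorname{Re}H+\varphi\circ w .$$

The last term is continuous and has finite energy, and its Laplacian is $O(|z|^{2\beta})$. As $\beta>-1$, conditions (A1)–(A3) follow. ∎

To recover [Kr, Theorem 2], subtract (1) for $g$ from (1) for $e^{2\phi}g$, with $\phi$ smooth in the sense of [Kr]. Green's formula for the cross term in $D$ turns $K_0,k_0$ into $K_g,k_g$ and contributes $-\beta_j\phi(p_j)/6$ at each corner. The total corner coefficient is $\frac{\beta_j^2}{12\alpha_j}-\frac{\beta_j}6=\frac{1-\alpha_j^2}{12\alpha_j}$, as in [Kr].

*Proof of Corollary 3.* Use (1) on the Euclidean disc. There $K_0=0$, $\int\sigma k_0\,d\ell_0=2\pi v(0)$ and $\Phi(\sigma)=\pi\sum\beta_j$. The corner values are $\sigma_j=v(p_j)+\sum_{i\ne j}\beta_i\log|p_i-p_j|$. Since $\partial_n\log|z-p_j|=\frac12$ on the circle, Green's formula gives

$$D(\sigma)=\int_{\mathbb D}|\nabla v|^2+2\pi\sum_j\beta_j\big(v(0)-v(p_j)\big)-\pi\sum_{i\ne j}\beta_i\beta_j\log|p_i-p_j| .$$

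Substituting these into (1) gives the result. ∎

## 7. Proof of Theorem 4

The implication (a)⇒(b) is Theorem 1 with $n=0$ and $\sigma=\log|f'|$. Assume (b).

We use Landau's theorem [Wi, Ch. II, §5] in the following form. If the Mellin transform of a positive measure converges for $a<\operatorname{Re}s<b$ and continues holomorphically to $a'<\operatorname{Re}s<b$, then it converges in the larger strip.

Write $z=e^{-y+i\theta}$. Conditions (a) and (b) are invariant under dilation, and $f$ is bounded. So we may assume $y|f'(z)|\le1$ for $y<1$.

**Step 0: two estimates.** Let $S_1,S_2$ be simply connected domains with conformal radii $R_1,R_2$ at a common point $w$. Comparing their Green functions at $w$ gives

$$\int_0^\infty\big(q_t^{S_2}-q_t^{S_1}\big)(w)\,dt=\frac1{2\pi}\log\frac{R_1}{R_2}.\tag{13}$$

The integrand is nonnegative if $S_2\subset S_1$.

The first estimate is

$$Q_s^\Omega\asymp d^{2s-2},\quad\text{locally uniformly in real }s<1.\tag{14}$$

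The upper bound follows from (F3). For the lower bound, compare with $B=B(w,d)$. By (13) and Koebe's theorem, $\int_0^\infty(q_t^B-q_t^\Omega)\,dt\le\frac{\log4}{2\pi}$. Since $q_t^B\sim1/4\pi t$ as $t\to\infty$, we get $\int_{d^2}^{Nd^2}q_t^\Omega\,dt\ge1$ for an absolute constant $N$. This proves (14).

The second estimate is

$$Q_s^{\mathbb D}=\omega_sd^{2s-2}+O(d^{2\operatorname{Re}s-1}),\qquad0\le\operatorname{Re}s<1.\tag{15}$$

Let $S\supset\mathbb D$ be the half-plane tangent at the boundary point nearest to $z$. By (13), $\int_0^\infty(q_t^{\mathbb D}-q_t^S)\,dt\le Cd$. This controls the range $t\ge d^2$.

For $\xi\in\partial\mathbb D$ we have $\operatorname{dist}(\xi,\partial S)\le2|\xi-z|^2$. The reflection formula then gives $P_\tau^S(\xi,z)\le Cd^{-1}e^{-cd^2/\tau}$. By the strong Markov property, $0\le q_t^{\mathbb D}-q_t^S\le Cd^{-1}e^{-cd^2/t}$. This controls the range $t\le d^2$ and proves (15).

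**Step 1: the boundary has finite length.** For $\operatorname{Re}s>1$,

$$\Gamma(s)\zeta_\Omega(s)=\frac{|\Omega|}{4\pi(s-1)}+\int_1^\infty t^{s-1}Z_\Omega(t)\,dt-\int_0^1t^{s-1}\int_\Omega q_t^\Omega\,dA\,dt .$$

By dominated convergence, $t\int_\Omega q_t^\Omega\to0$ as $t\to0$. So the last term, which by (b) has at most a simple pole at $1$, has no pole there. By Landau's theorem it converges for $\operatorname{Re}s>1/2$. Hence

$$\Gamma(s)\zeta_\Omega(s)=-\int_\Omega Q_s^\Omega\,dA,\qquad\tfrac12<\operatorname{Re}s<1.\tag{16}$$

By (14) and Koebe's theorem, $\int_{\mathbb D}(1-|z|)^{2s-2}|f'|^{2s}$ is finite for $\frac12<s<1$. By (b), it is $O(1/(2s-1))$ as $s\downarrow\frac12$. Integral means increase with the radius, so for $r\ge\frac12$ and $s$ near $\frac12$,

$$(1-r)^{2s-1}\int_0^{2\pi}|f'(re^{i\theta})|^{2s}d\theta\le C .$$

Letting $s\downarrow\frac12$ shows that $f'$ is in the Hardy space of exponent one. Put $L=\int_0^{2\pi}|f'(e^{i\theta})|\,d\theta$.

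**Step 2: the residue at $1/2$.** For almost every $\theta$, the function $f'$ has a finite nonzero nontangential limit at $e^{i\theta}$. Fix such a $\theta$ and consider

$$\Omega_y=\frac{\Omega-f(z)}{ye^{i\theta}f'(z)},\qquad S=\{\operatorname{Re}\xi<1\}.$$

As $y\to0$, the domains $\Omega_y$ eventually contain each compact subset of $S$. Their conformal radii at $0$ tend to $2$, which is the conformal radius of $S$.

Compare both domains, using (13), with a disc $B\Subset S$ whose conformal radius at $0$ is close to $2$. This shows that $q_t^{\Omega_y}(0)\to q_t^S(0)$ in $L^1(dt)$. Small times are uniformly negligible by (F3). So, uniformly for $s\in[\frac12,\frac34]$,

$$Q_s^\Omega(f(z))\,|f'(z)|^2=(\omega_s+o(1))\,y^{2s-2}|f'(z)|^{2s}\qquad(y\to0).$$

Integrate in $y$ and apply Fatou's lemma in $\theta$. By (16),

$$\lim_{s\downarrow1/2}(2s-1)\Gamma(s)\zeta_\Omega(s)\le-\omega_{1/2}L.\tag{17}$$

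For the disc, (15) gives equality in (17), with $L=2\pi$.

**Step 3: the splitting remains valid.** Use the loop measure of the Euclidean disc, with $X=|f'|^2$. Put

$$Y(t)=\int_{\mathbb D}P^{\mathbb D}_{t/X(z)}(z,z)\,dA .$$

Let $B_z=f(z)+f'(z)(\mathbb D-z)$. By scaling,

$$Z_\Omega(t)-Y(t)=\int_{\mathbb D}\big(q_t^{B_z}-q_t^\Omega\big)(f(z))\,X(z)\,dA .$$

The domains $B_z$ and $\Omega$ have the same conformal radius $R$ at $f(z)$, and both contain $B(f(z),R/4)$. By (13), $Z_\Omega-Y$ is therefore integrable on $(0,\infty)$ and has integral zero. Lemma 5 and (4) now give

$$\kappa(\tau)=\int_\tau^\infty\Big(1-\frac\tau t\Big)(Y-Z_\Omega)\,dt=\int_0^\infty\min\Big(1,\frac\tau t\Big)(Z_\Omega-Y)\,dt .$$

Multiply by $\tau^{s-2}$ and integrate. For $\frac12<\operatorname{Re}s<1$, Step 1 justifies Fubini's theorem, and we obtain

$$s(1-s)\mathcal J(s)=\int_0^\infty t^{s-1}(Z_\Omega-Y)\,dt=\int_{\mathbb D}Q_s^{\mathbb D}|f'|^{2s}dA-\int_\Omega Q_s^\Omega\,dA .$$

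Together with (16), this gives

$$\Gamma(s)(\zeta_\Omega-\zeta_{\mathbb D})(s)=s(1-s)\mathcal J(s)-\int_{\mathbb D}Q_s^{\mathbb D}\big(|f'|^{2s}-1\big)dA.\tag{18}$$

**Step 4: positivity.** Call a function *tame* if it is holomorphic for $0<\operatorname{Re}s<1$ and bounded as $s\downarrow0$. Let

$$F_s(y)=\int_0^{2\pi}\big(|f'(e^{-y+i\theta})|^{2s}-1\big)d\theta .$$

For $y<1$, Step 1 and the bound $y|f'|\le1$ give $|F_s(y)|\le C\max(1,y^{1-2\operatorname{Re}s})$. For $0<s\le\frac12$, the circle means of $|f'|^{2s}$ lie between $|f'(0)|^{2s}$ and $(L/2\pi)^{2s}$. So $F_s=O(s)$ as $s\downarrow0$, uniformly in $y$.

By (15), the last integral in (18) therefore equals $\omega_s\int_0^1y^{2s-2}F_s\,dy$ plus a tame function.

Put

$$\mathcal E(s)=\int_{y<1}(y|f'|)^{2s}\,|f''/f'|^2\,dA .$$

Apply (9) and (10) with the harmonic function $\sigma=\log|f'|$. Tonelli's theorem applies because $F_s''\ge0$ for real $s$. We get

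$$(2s-1)\int_0^1y^{2s-2}F_s\,dy=\mathcal G(s)+2s\,\mathcal E(s),$$

where $\mathcal G(s)=F_s(1)-F_s'(1)/2s$ is entire. Letting $y\to0$ in (9) at $s=\frac12$ gives $\mathcal G(\frac12)+\mathcal E(\frac12)=L-2\pi$. In particular, $\mathcal E(\frac12)<\infty$. Thus

$$\int_0^1y^{2s-2}F_s\,dy=\frac{L-2\pi}{2s-1}-2s\,\mathcal E_1(s)+\text{entire},$$

where

$$\mathcal E_1(s)=\frac{\mathcal E(\frac12)-\mathcal E(s)}{2s-1}=\int_{y<1}\Big|\frac{f''}{f'}\Big|^2\,y|f'|\int_{y|f'|}^1\tau^{2s-2}d\tau\,dA .$$

Equation (18) becomes

$$\Gamma(s)(\zeta_\Omega-\zeta_{\mathbb D})(s)+\frac{\omega_{1/2}(L-2\pi)}{2s-1}=s(1-s)\mathcal M(s)+\text{tame},\qquad\mathcal M=\mathcal J+\frac{2\omega_s}{1-s}\,\mathcal E_1 .\tag{19}$$

Each of $\mathcal J$, $\mathcal E_1$, $\omega_s$ and $1/(1-s)$ is the Mellin transform of a positive measure, convergent for $\frac12<\operatorname{Re}s<1$. Sums and products preserve this property, so $\mathcal M$ has it too.

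**Step 5: conclusion.** By (b), the left side of (19) is holomorphic for $0<\operatorname{Re}s<1$, except for a possible simple pole at $\frac12$. Its residue there is at most $0$ by (17). It is at least $0$ because $\mathcal M\ge0$ on $(\frac12,1)$. So there is no pole.

By Landau's theorem, the integral defining $\mathcal M$ converges for $0<s<1$, and $\mathcal M\ge\mathcal J$ there. Since $\zeta_{\mathbb D}(0)=\frac13$, condition (b) makes the left side of (19) bounded as $s\downarrow0$. Hence $s\mathcal J(s)\le C$ for small $s>0$.

Restricting to loops inside $r\mathbb D$, with $r<1$, only decreases $\mathcal J$. Lemma 6 on this smaller disc therefore gives

$$\frac1{12\pi}\int_{r\mathbb D}|f''/f'|^2\le C\qquad\text{for every }r<1.$$

This proves (a). ∎
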